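\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Singular Values for Arbitrary Variance Profiles]{Intermediate Singular Values of Random Matrices\\ with Arbitrary Variance Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

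\begin{abstract}
Let $A$ be a real $n\times n$ random matrix whose rows are independent mixtures
of symmetric log-concave vectors. This covers every matrix with independent
symmetric unimodal entries, whatever their scales, tails and sparsity pattern.
We prove that the singular values of $A$ grow at least linearly from the lower
edge: for all $\rho>0$, $t\ge1$ and $1\le l\le k\le n$,
\[
  \PP\Bigl(s_{n+1-k}(A)\le\rho,\ \ s_{n+1-l}(A)>Ct\,\frac lk\,\rho\Bigr)\le e^{-tl},
\]
where $C$ is an absolute constant. Both the scale and the probability are
optimal in this class. It follows that Wei's upper bound for intermediate
singular values holds for every variance profile, that every such matrix
typically has condition number at least of order $n$, and that the density of
states of a hopping model with such weights on a bipartite graph does not vanish
at zero energy. For entries that are only centered and anti-concentrated, we
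prove Wei's bound for every doubly stochastic profile, down to the scale of the
largest variance.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of a real
$n\times n$ matrix $A$. If $s_{n+1-l}(A)$ is small, then $A$ nearly annihilates
a subspace of dimension $l$, and the linear system defined by $A$ is unstable in
$l$ independent directions. For independent standardized entries the small
singular values are roughly evenly spaced, so that $s_{n+1-l}(A)$ is about $l/n$
times a typical singular value. We ask how much of this picture depends on the
homogeneity of the matrix.

\medskip\noindent
The Gaussian case is due to Edelman~\cite{Edelman} and Szarek~\cite{Szarek}.
For other distributions, upper bounds on $s_n(A)$ were proved by Rudelson and
Vershynin~\cite{RV}, Nguyen and Vu~\cite{NV}, and Tatarko~\cite{Tatarko}.
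Wei~\cite{Wei} treated all indices: for i.i.d.\ standardized subgaussian entries
satisfying a small-ball condition,
\begin{equation}\label{eq:wei}
  \PP\Bigl(s_{n+1-l}(A)>Ct\,\frac l{\sqrt n}\Bigr)\le e^{-ctl}.
\end{equation}
Fern\'andez and Polavarapu~\cite{FP} recently extended \eqref{eq:wei}, away from
the upper edge, to independent entries that satisfy only
\[
  \textnormal{(A1)}\quad \EE\xi_{ij}=0,\quad \EE\xi_{ij}^2=1,
  \qquad\quad
  \textnormal{(A2)}\quad \sup_{z\in\R}\PP(|\xi_{ij}-z|<a)\le b
\]
with fixed $a>0$ and $b\in(0,1)$. In all these results the entries have equal
variances. The proofs in \cite{Wei,FP} rely on this, since they take as input
optimal \emph{lower} bounds for the least singular value of rectangular
submatrices. For a general profile of variances such lower bounds are false.
Work on structured matrices, such as \cite{RZ,Cook}, has concentrated on
conditions under which some lower bound survives.

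\medskip\noindent
We show that the upper bound requires no homogeneity. It is an instance of a
scale-free inequality between any two levels of the spectrum, which holds for
band matrices, sparse matrices, lattice models and rows with unrelated
covariances, always with the same constant.

\subsection*{Main results}

Call a random vector \emph{symmetric unimodal} if its law is a mixture of
origin-symmetric log-concave laws, possibly degenerate; compare
Kanter~\cite{Kanter}. The class is closed under linear maps and contains all
centered Gaussian vectors. It also contains every vector whose coordinates are
independent, symmetric and unimodal, because each such coordinate is a mixture
of uniform laws on symmetric intervals. Cauchy, Student and sparse Gaussian
entries are examples. Put
\[
  N(\eta):=\#\{j:\ s_j(A)\le\eta\}.
\]

\begin{theorem}[Linear growth from the lower edge]\label{thm:main}
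There are absolute constants $c,C>0$ with the following property. Let $A$ be a
real $n\times n$ matrix with independent symmetric unimodal rows. Then
\begin{equation}\label{eq:laplace}
  \EE\exp\Bigl(c\,\frac\eta\rho\,N(\rho)-N(\eta)\Bigr)\le1
  \qquad\text{for all }0<\eta\le\rho .
\end{equation}
In particular, for all $\rho>0$, $t\ge1$ and $1\le l\le k\le n$,
\begin{equation}\label{eq:main}
  \PP\Bigl(s_{n+1-k}(A)\le\rho,\ \ s_{n+1-l}(A)>Ct\,\frac lk\,\rho\Bigr)\le e^{-tl}.
\end{equation}
\end{theorem}

\noindent
The scale in \eqref{eq:main} is attained by the standard Gaussian matrix. The
probability is attained by a diagonal matrix with standard Gaussian entries, for
which $s_{n+1-\lceil n/2\rceil}$ is of order one and
$\PP(s_n>tl/n)\ge e^{-Ctl}$ when $tl\le n$. Thus the exponent in \eqref{eq:wei},
which is not sharp for the standard Gaussian matrix~\cite{Szarek}, is the right
one uniformly over all profiles.

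\medskip\noindent
None of the three hypotheses can simply be dropped. A Gaussian multiple of the
identity has dependent rows, a diagonal matrix of random signs is not unimodal,
and both have $s_n=s_1$. A diagonal matrix of complex Gaussians has $s_n$ of
order $n^{-1/2}$. There is also no reverse inequality, since singular values may
accumulate at zero much faster than linearly~\cite{Dyson,KR}.

\medskip\noindent
For entries that may be discrete or asymmetric, the example of random signs
shows that the scale must be restricted. We reach the scale of the largest
variance.

\begin{theorem}[General entries]\label{thm:discrete}
Let $A=(\sigma_{ij}\xi_{ij})_{i,j=1}^n$, where the $\xi_{ij}$ are independent and
satisfy \textnormal{(A1)--(A2)}, and where $(\sigma_{ij}^2)$ is a doubly
stochastic matrix with entries at most $1/W$. For every $\delta\in(0,1)$ there
are $c,C>0$, depending only on $a,b,\delta$, such that
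\[
  \PP\Bigl(s_{n+1-l}(A)>Ct\,\frac ln\Bigr)\le\exp\bigl(-c\min\{tl,n\}\bigr)
\]
whenever $t\ge1$, $1\le l\le(1-\delta)n$ and $tl\ge n/W$.
\end{theorem}

\noindent
The case $W=n$ is, after rescaling, the main theorem of \cite{FP}. We do not
know how far the condition $tl\ge n/W$ can be relaxed for discrete entries when
$1\ll W\ll n$.

\subsection*{Consequences}

In the first three corollaries $A$ is as in Theorem~\ref{thm:main}. All constants
are absolute.

\begin{corollary}[Wei's bound for every profile]\label{cor:wei}
If $\EE\|A\|_{HS}^2\le\sigma^2n$, then for $\delta\in(0,1)$, $t\ge1$ and
$1\le l\le(1-\delta)n$,
\[
  \PP\Bigl(s_{n+1-l}(A)>\frac{Ct\sigma}{\sqrt\delta}\,\frac ln\Bigr)
  \le e^{-tl}+e^{-\delta^2n/8}.
\]
\end{corollary}

\begin{corollary}[Ratios and the condition number]\label{cor:ratio}
For $t\ge1$ and $1\le l\le k\le n$,
\[
  \PP\Bigl(s_{n+1-l}(A)>Ct\,\frac lk\,s_{n+1-k}(A)\Bigr)\le e^{-tl}+2e^{-k^2/(8n)}.
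\]
In particular, $\PP\bigl(s_n(A)>Ct\,s_1(A)/n\bigr)\le3e^{-t/8}$.
\end{corollary}

\noindent
So no choice of variances, of sparsity pattern or of a fixed right
preconditioner brings the condition number below order $n$. For i.i.d.\
subgaussian entries a bound of this kind, with a better tail, is due to Litvak,
Tikhomirov and Tomczak-Jaegermann~\cite{LTT}.

\begin{corollary}[The least singular value controls the others]\label{cor:transfer}
For $1\le k\le n$, $\rho>0$ and $0<x\le1$,
\[
  \PP\bigl(s_{n+1-k}(A)\le\rho\bigr)\le\frac Cx\,\PP\Bigl(s_n(A)\le\frac{x\rho}k\Bigr).
\]
\end{corollary}

\noindent
For example, Livshyts, Tikhomirov and Vershynin~\cite[Theorem~1.1]{LTV} proved
that $\PP(s_n(A)\le x/\sqrt n)\le C'x+2e^{-c'n}$ for independent entries with
\textnormal{(A2)} and $\EE\|A\|_{HS}^2\le Kn^2$, where $C',c'$ depend on $a,b,K$.
If these entries are symmetric and unimodal, Corollaries~\ref{cor:wei}
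and~\ref{cor:transfer} show that $s_{n+1-l}(A)$ is of order $l/\sqrt n$ for every
$l\le(1-\delta)n$. The case $k=1$ of Corollary~\ref{cor:transfer} is related to
\cite{GM}, where $\PP(s_n(A)<x)$ is shown to be at least of order $x$ as $x\to0$,
for fixed $n$ and i.i.d.\ rows.

\begin{corollary}[Density of states at zero energy]\label{cor:dos}
Let $H$ be the weighted adjacency matrix of a finite bipartite graph with vertex
set $V$ and independent symmetric unimodal edge weights. Let $N_H(\eta)$ be the
number of its eigenvalues in $[-\eta,\eta]$. Then
\[
  \frac{\EE N_H(\eta)}\eta\ge c\,\frac{\EE N_H(\rho)}\rho
  \qquad\text{for }0<\eta\le\rho .
\]
If $\EE\tr H^2\le|V|$, then $\EE N_H(\eta)\ge c\eta|V|$ for all $0<\eta\le1$.
\end{corollary}

\subsection*{Comparison with local laws and Wegner estimates}

Local laws for general variance profiles~\cite{EKYY} give asymptotics rather than
one-sided bounds, but they assume high moments and concern windows longer than
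$1/W$. In addition, their stability analysis degenerates at zero energy for
bipartite profiles; see~\cite{AEK}. Theorem~\ref{thm:main} applies to windows of
any length, even when each row has only two nonzero entries.

\medskip\noindent
Lower bounds on the density of states of the Anderson model were found by
Wegner~\cite{Wegner}; see also Hislop and M\"uller~\cite{HM}. They exploit the
random potential, on which the eigenvalues depend monotonically. The hopping
model of Corollary~\ref{cor:dos} has no potential. On $\mathbb Z$ its density of
states has Dyson's singularity at zero~\cite{Dyson}, and on $\mathbb Z^2$ a
divergence was predicted by Gade~\cite{Gade}. Corollary~\ref{cor:dos} does not
prove a divergence. It excludes a gap or a pseudogap at zero on every bipartite
graph, uniformly in the volume.

\subsection*{Proof strategy}

We work with the smoothed count
\[
  T(\eta):=\sum_{j=1}^n\frac{\eta^2}{\eta^2+s_j(A)^2}
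\]
and prove $\EE T(\eta)\ge c(\eta/\rho)\,\EE T(\rho)$. The proof is stable under
tilting the law of $A$ by $e^{-F}$, provided that no single row changes $F$ by
much. This stability turns the bound in expectation into \eqref{eq:laplace}.

\medskip\noindent
The local input concerns one row. Either the row carries a large part of the left
singular vectors at scale $\eta$, or its covariance carries a large part of the
right singular vectors. This is a one-sided form of the Schur complement equation
of Marchenko and Pastur, and it remains true when quadratic forms do not
concentrate. To sum it over the rows we need weights for which the weighted sum
of the covariances is controlled by $\rho^2\Id+A^TA$. These weights must depend
on the matrix, yet leave each row random.

\medskip\noindent
We obtain them by sampling about $T(\rho)$ rows from a determinantal
distribution, a standard device in matrix approximation~\cite{KT}, and attaching
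an exponential label to each sampled row. Given the labels and the other rows,
the sampled rows are close to independent log-concave vectors. We then reveal
half of them and use the small-ball method of Koltchinskii and
Mendelson~\cite{KM} to control the covariances of the other half. For
Theorem~\ref{thm:discrete} the weights can be taken equal, and we delete a random
set of rows to pass from $T$ to $N$. Neither proof uses nets, distance theorems
or lower bounds on singular values.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains the identities and small-ball estimates.
Section~\ref{sec:two-scale} proves Theorem~\ref{thm:main}.
Section~\ref{sec:general} proves Theorem~\ref{thm:discrete} and the corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and resolvent identities}

The letters $c,C$ denote positive absolute constants, except in the proof of
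Theorem~\ref{thm:discrete}, where they may depend on $a,b$. We write $|x|$ for the
Euclidean norm and $B\succeq0$ when $B$ is positive semidefinite. The rows of
$A$, viewed as column vectors, are $X_1,\dots,X_n$. For $J\subseteq[n]$ we
abbreviate $J\cup\{i\}$ and $J\setminus\{i\}$ to $J+i$ and $J-i$. Let $A^J$ be
$A$ with the rows in $J$ deleted, and set
\[
  G^J_\eta:=\bigl(\eta^2\Id+(A^J)^TA^J\bigr)^{-1},\qquad
  P^J_\eta:=\eta^2\bigl(\eta^2\Id+A^J(A^J)^T\bigr)^{-1}.
\]
The second matrix is indexed by $[n]\setminus J$, and its diagonal entries are
denoted $p_i^J(\eta)$. We omit the superscript when $J=\emptyset$ and write $i$
for $\{i\}$. Thus $T(\eta)=\sum_ip_i(\eta)=\eta^2\tr G_\eta$.

For $i\notin J$ and $H=G^{J+i}_\eta$, the Schur complement and Sherman--Morrison
formulas give
\begin{equation}\label{eq:schur}
  p_i^J(\eta)=\frac1{1+X_i^THX_i},\qquad
  G^J_\eta=H-\frac{HX_iX_i^TH}{1+X_i^THX_i},
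\end{equation}
and, with $P^{J+i}_\eta$ padded by zeros,
\begin{equation}\label{eq:left}
  P^J_\eta=P^{J+i}_\eta+ww^T,\qquad w=P^J_\eta e_i\big/\sqrt{p_i^J(\eta)}.
\end{equation}
In particular $G^J_\eta$ increases with $J$, while $p_i^J(\eta)$ decreases.
Let $B[J]$ denote the principal submatrix of $B$ on $J$. Since $P^J_\eta$ is the
Schur complement of $P_\eta[J]$ in $P_\eta$, we also have
\begin{equation}\label{eq:det}
\begin{aligned}
  \det P_\eta[J+i]&=p_i^J(\eta)\det P_\eta[J],\\
  \det P_\eta[J]&=\det\bigl(\Id+(X_j^TG^J_\eta X_{j'})_{j,j'\in J}\bigr)^{-1}.
\end{aligned}
\end{equation}

\subsection{Tilted laws}

A function $F$ of the rows has \emph{oscillation} at most $\omega$ if replacing
one row changes it by at most $\omega$. By interlacing, $N(\eta)$ has oscillation
at most $1$. Let $\PP_F$ be the law with density proportional to $e^{-F}$ with
respect to $\PP$, and let $\EE_F$ be the corresponding expectation.

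\begin{lemma}\label{lem:tilt}
If $\Phi$ is bounded and $\EE_{\lambda\Phi}\Phi\ge m$ for all
$0\le\lambda\le\lambda_0$, then $\EE e^{-\lambda_0\Phi}\le e^{-\lambda_0m}$.
\end{lemma}

\begin{proof}
The derivative of $\lambda\mapsto\log\EE e^{-\lambda\Phi}$ is
$-\EE_{\lambda\Phi}\Phi$.
\end{proof}

We use the bounded differences inequality~\cite[Theorem~6.2]{BLM}: a function of
$n$ independent variables with oscillation at most $\omega$ exceeds its mean by
$x$ with probability at most $\exp(-2x^2/(n\omega^2))$.

\begin{lemma}[Bulk bound]\label{lem:bulk}
If the rows are independent and $\EE\|A\|_{HS}^2\le\sigma^2n$, then
$\PP\bigl(N(2\sigma/\sqrt\delta)<(1-\delta/2)n\bigr)\le e^{-\delta^2n/8}$ for
$\delta\in(0,1)$.
\end{lemma}

\begin{proof}
The expected number of singular values above $2\sigma/\sqrt\delta$ is at most
$\delta n/4$. Apply the bounded differences inequality.
\end{proof}

\subsection{Small-ball estimates}

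Symmetric log-concavity is preserved by linear maps, by conditioning on a
symmetric slab, and by multiplying the law by $e^{-x^THx}$ with $H\succeq0$. A
symmetric log-concave vector with covariance $\Sigma$ can be written as
$\Sigma^{1/2}g$ with $g$ isotropic, symmetric and log-concave. We need one
quantitative fact~\cite[Theorem~5.14]{LV}: an isotropic log-concave density in
dimension one or two is at most $C$ everywhere, and at least $c$ on the ball of
radius $1/9$ around the origin.

\begin{lemma}[Quadratic forms on a slab]\label{lem:slab}
Let $B\succeq0$.
\begin{enumerate}
\item If $X$ is symmetric and log-concave, then
$\PP(X^TBX<\delta\,\EE X^TBX)\le C\sqrt\delta$ for all $\delta>0$.
\item Let $g$ be isotropic, symmetric and log-concave, let $|v|=1$ and
$0<h\le1$, and put $\cS=\{|\langle g,v\rangle|\le h\}$. Then $\PP(\cS)\ge ch$ and
\[
  \PP\bigl(c(\tr B-v^TBv)\le g^TBg\le C\tr B\ \big|\ \cS\bigr)\ge\tfrac34 .
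\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $X^TBX=\sum_jZ_j^2$ with $Z_j$ linear in $X$, and let $m_j=\EE Z_j^2$.
The density bound gives $\PP(Z_j^2<2\delta m_j)\le C\sqrt\delta$. On the event in
question, the indices with $Z_j^2<2\delta m_j$ carry at least half of
$\sum_jm_j$. Markov's inequality finishes the proof.

(2) The one-dimensional bounds give $ch\le\PP(\cS)\le Ch$. Let $w\perp v$ be a
unit vector. By the two-dimensional bounds, the conditional density of
$\langle g,w+\alpha v\rangle$ given $\cS$ is at most $C$ for every $\alpha\in\R$,
so its variance is at least $c$. For $\alpha=0$ this density is at least $c$ near
the origin; being log-concave, it has variance at most $C$. Hence
\[
  c\bigl(|y|^2-\langle y,v\rangle^2\bigr)\le\EE\bigl[\langle g,y\rangle^2\,\big|\,\cS\bigr]\le C|y|^2
  \qquad\text{for all }y.
\]
Summing over a decomposition $B=\sum_jy_jy_j^T$ bounds $\EE[g^TBg\,|\,\cS]$ from
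both sides. Now apply (1) and Markov's inequality to the conditioned law.
\end{proof}

For $\Sigma,H\succeq0$ put
\[
  \tr'(\Sigma,H):=\tr\Sigma H-\|\Sigma^{1/2}H\Sigma^{1/2}\|.
\]
This is the trace of $\Sigma^{1/2}H\Sigma^{1/2}$ with its top eigenvalue left
out.

\begin{lemma}[One-row inequality]\label{lem:row}
Let $X$ be symmetric and log-concave with covariance $\Sigma$, let
$H,H_0\succeq0$, and put $H_X=H-HXX^TH/(1+X^THX)$. Then
\[
  \EE\Bigl[\frac{1+X^TH_0X}{1+X^THX}\Bigr]\cdot\EE\bigl[1+\tr\Sigma H_X\bigr]
  \ge c\bigl(1+\tr'(\Sigma,H_0)\bigr).
\]
\end{lemma}

\begin{proof}
Write $X=\Sigma^{1/2}g$ and $B=\Sigma^{1/2}H\Sigma^{1/2}=\lambda vv^T+B'$, where
$\lambda=\|B\|$ and $v$ is a unit top eigenvector. Put
\[
  \tau=1+\tr B',\qquad Z=1+g^TB'g,\qquad D=1+X^THX=Z+\lambda\langle g,v\rangle^2 .
\]
We have $\tr\Sigma H_X=\tr B-g^TB^2g/D$. Since $g^TB^2g\le\lambda D$ and
$g^TB'^2g\le D\tr B'$, it follows that
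\begin{equation}\label{eq:rowtrace}
  1+\tr\Sigma H_X\ge\max\{\tau,\ \lambda Z/D\}.
\end{equation}
Let $h=\min\{1,\sqrt{\tau/\lambda}\}$. Apply Lemma~\ref{lem:slab}(2) to $B'$ and
to $\Sigma^{1/2}H_0\Sigma^{1/2}$. With probability at least $ch$,
\[
  c\tau\le Z\le D\le C\tau
  \qquad\text{and}\qquad
  1+X^TH_0X\ge c\bigl(1+\tr'(\Sigma,H_0)\bigr).
\]
So the first expectation is at least $ch(1+\tr'(\Sigma,H_0))/\tau$. By
\eqref{eq:rowtrace}, the second is at least $\tau$ if $h=1$, and at least
$ch\lambda=c\tau/h$ if $h<1$. Multiplying the two bounds proves the lemma.
\end{proof}

Given a symmetric log-concave law $\mu$ and a matrix $H\succeq0$, let $\nu$ be the
probability measure on $\R^n\times(0,\infty)$ proportional to
\[
  e^{-u(1+x^THx)}\,\mu(dx)\,du .
\]
The conditional law $\mu^u$ of $x$ given $u$ is symmetric and log-concave. Let
$\Sigma^u$ be its covariance. We call $u$ \emph{regular} if
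\begin{equation}\label{eq:regular}
  u\,(1+\tr\Sigma^uH)\le K
  \qquad\text{and}\qquad
  u\,\bigl(1+\tr'(\Sigma^u,H)\bigr)\ge1/K .
\end{equation}

\begin{lemma}[Most labels are regular]\label{lem:label}
There is an absolute constant $K$ such that
$\nu(u\text{ is not regular})\le1/100$ for all $\mu$ and $H$.
\end{lemma}

\begin{proof}
Let $K\ge200$. Given $x$, the variable $u(1+x^THx)$ is standard exponential.
Hence $u(1+\tr\Sigma^uH)$ has mean one, and it exceeds $200$ with probability at
most $1/200$. It remains to bound the measure of the set $\mathcal B$ of those
$u$ for which $u(1+\tr\Sigma^uH)\le200$ and the second condition in
\eqref{eq:regular} fails.

The density of $u$ is proportional to the decreasing function
$f(u)=\int e^{-u(1+x^THx)}\mu(dx)$. Fix $u\in\mathcal B$, and write a sample from
$\mu^u$ as $x=(\Sigma^u)^{1/2}g$. Decompose
$(\Sigma^u)^{1/2}H(\Sigma^u)^{1/2}=\lambda vv^T+B'$ as in the previous proof.
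By Lemma~\ref{lem:slab}(2) with $h=K^{-1/2}$, with $\mu^u$-probability at least
$cK^{-1/2}$ we have
\[
  Ku(1+x^THx)\le u\lambda+CKu(1+\tr B')\le200+C .
\]
Therefore
\[
  f(Ku)\ge f\bigl((K+1)u\bigr)=f(u)\int e^{-Ku(1+x^THx)}\mu^u(dx)\ge cK^{-1/2}f(u).
\]
Integrating gives
$\int_{\mathcal B}f\le CK^{1/2}\int_0^\infty f(Ku)\,du=CK^{-1/2}\int_0^\infty f$.
Take $K$ large.
\end{proof}

\subsection{Splitting a sample}

Let $\Lambda_1,\dots,\Lambda_m\succeq0$ have trace at most one, let
$I\subseteq[m]$, and let $Y_j$, $j\in I$, be vectors. We say that these data are
\emph{$L$-balanced} if, for every $M\succeq0$, at most $m/8$ of the indices
$i\notin I$ violate
\begin{equation}\label{eq:balanced}
  \tr\Lambda_iM\le\frac Lm\Bigl(\tr M+\sum_{j\in I}Y_j^TMY_j\Bigr).
\end{equation}
This always holds if $m\le L$.

\begin{lemma}[Splitting]\label{lem:split}
Let $Y_1,\dots,Y_m$ be independent symmetric log-concave vectors with covariances
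$\Lambda_i$ of trace at most one. Let $I$ be an independent uniformly random
subset of $[m]$. If $L$ exceeds an absolute constant, the data fail to be
$L$-balanced with probability at most $4e^{-c_0m}$, where $c_0=2^{-13}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slab}(1) there is an absolute $\gamma>0$ with the following
property. If $z$ is a centered Gaussian vector with covariance $M$, independent
of $Y_i$, then
\begin{equation}\label{eq:gamma}
  \PP\bigl(|\langle Y_i,z\rangle|\ge\gamma\sqrt{\tr\Lambda_iM}\bigr)\ge0.9 .
\end{equation}
Assume $\gamma^{-1}\sqrt{2/L}\le1/64$. Let $\theta_i=-1$ for $i\in I$ and
$\theta_i=1$ otherwise, and define
\[
  \psi(x)=\min\bigl\{1,\ \gamma^{-1}\sqrt{m/L}\,|x|\bigr\},\qquad
  \Xi=\sup_{|z|^2\le2}\ \sum_{i=1}^m\theta_i\,\psi(\langle Y_i,z\rangle).
\]
The contraction principle~\cite[Theorem~11.6]{BLM} allows us to replace $\psi$,
in the expectation of $\Xi$, by the linear function with the same Lipschitz
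constant. Thus
\[
  \EE\,\Xi\le\gamma^{-1}\sqrt{2m/L}\ \EE\Bigl|\sum_i\theta_iY_i\Bigr|\le m/64 .
\]
As a function of the independent pairs $(\theta_i,Y_i)$, $\Xi$ has oscillation at
most $2$. Hence $\PP(\Xi\ge m/32)\le e^{-c_0m}$.

Now condition on an unbalanced value of $(I,(Y_j)_{j\in I})$. Choose a matrix $M$
witnessing this, normalized so that the bracket in \eqref{eq:balanced} equals
one. Let $z$ be an independent centered Gaussian vector with covariance $M$. With
probability at least $1/2$,
\[
  |z|^2+\sum_{j\in I}\langle Y_j,z\rangle^2\le2,
\]
and then $\sum_{j\in I}\psi(\langle Y_j,z\rangle)\le m/64$ by Cauchy--Schwarz. By
\eqref{eq:gamma} and Markov's inequality, with probability at least $0.8$ at
least half of the violating indices have $\psi(\langle Y_i,z\rangle)=1$. When both
events occur, $\Xi\ge m/16-m/64\ge m/32$. So $\Xi\ge m/32$ has conditional
probability at least $1/4$, and the lemma follows.
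\end{proof}

\section{The Two-Scale Estimate}\label{sec:two-scale}

Let $K$ be the constant of Lemma~\ref{lem:label}. Fix $L$ so large that
Lemma~\ref{lem:split} applies and $4e^{-c_0L/2}\le1/50$, and put
$\eps:=c_0/200$. Theorem~\ref{thm:main} will follow from the next estimate.

\begin{proposition}[Two-scale estimate]\label{prop:two-scale}
Suppose that the rows of $A$ are independent, symmetric and log-concave, and that
$F$ has oscillation at most $\eps$. Then
\[
  \EE_FT(\eta)\ge c\,\frac\eta\rho\,\EE_FT(\rho)\qquad\text{for all }0<\eta\le\rho .
\]
\end{proposition}

\noindent
By rescaling we assume $\rho=1$. We omit the scale when it equals one, writing
$G^J$, $P$, $p_i^J$ and $T$. Let $\mu_i$ be the untilted law of $X_i$. Until the
proposition is proved, $\PP$ and $\EE$ refer to the tilted law $\PP_F$ together
with the auxiliary variables introduced below.

\subsection{A determinantal sample of rows}

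Given $A$, choose $J\subseteq[n]$ with probability
\[
  \pi(J)=\frac{\eps^{|J|}\det P[J]}{\det(\Id+\eps P)} .
\]
For $i\in J$, the effect of deleting the other sampled rows is measured by
\[
  r_i:=\frac{p_i}{p_i^{J-i}}=\frac{1+X_i^TG^JX_i}{1+X_i^TG^iX_i}\ge1 .
\]

\begin{lemma}\label{lem:sample}
Conditionally on $A$,
\[
  \PP(i\in J)\le\eps p_i,\qquad
  \EE|J|\ge\frac{\eps T}{1+\eps},\qquad
  \EE\sum_{i\in J}(r_i-1)\le\eps\,\EE|J| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:det}, $\pi(J+i)=\eps p_i^J\pi(J)$ for $i\notin J$. Summing over $J$
gives the first bound. It also gives
$\EE\sum_{i\in J}r_i=\eps\sum_ip_i\PP(i\notin J)\le\eps T$. Differentiating
$\log\det(\Id+\eps P)$ in $\eps$ shows that
$\EE|J|=\tr\eps P(\Id+\eps P)^{-1}\ge\eps T/(1+\eps)$, since $P\preceq\Id$. The
third bound follows from the last two.
\end{proof}

\subsection{Labels and conditional laws}

Given $A$ and $J$, attach to each $i\in J$ an independent exponential label $u_i$
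of rate $1/p_i^{J-i}=1+X_i^TG^JX_i$. Put
\[
  \widetilde F:=F+\log\det(\Id+\eps P),\qquad
  R:=\frac{\det P[J]}{\prod_{i\in J}p_i^{J-i}} .
\]
The joint law of the rows, the set $J$ and the labels is proportional to
\begin{equation}\label{eq:joint}
  e^{-\widetilde F}\,\eps^{|J|}\,R\ \prod_{i\in J}e^{-u_i(1+X_i^TG^JX_i)}\,du_i\ \prod_{j=1}^n\mu_j(dX_j).
\end{equation}
We record three properties of this formula.

First, $\widetilde F$ has oscillation at most $2\eps$. Indeed
$\det(\Id+\eps P)=\det G_1/\det G_{\sqrt{1+\eps}}$, and this depends on $X_i$
only through the factor
\[
  \frac{1+X_i^TG^i_{\sqrt{1+\eps}}X_i}{1+X_i^TG^i_1X_i}\in\Bigl[\frac1{1+\eps},1\Bigr].
\]
Second, Hadamard's inequality, applied to $P[J]$ and to the matrix in the second
line of \eqref{eq:det}, gives
\begin{equation}\label{eq:R}
  1\le R\le\prod_{i\in J}r_i .
\end{equation}
Third, $R/r_i$ does not depend on $X_i$. This is because
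$\det P[J]=p_i\det P^i[J-i]$, and because $p_j^{J-j}$ depends only on $X_j$ and
$A^J$.

For $i\in J$, apply the construction preceding Lemma~\ref{lem:label} to $\mu_i$
and $H=G^J$. Denote the resulting measure by $\nu_i$, the conditional law at the
label $u_i$ by $\widetilde\mu_i$, and its covariance by $\Sigma_i$. Let
$J_0\subseteq J$ be the set of indices whose labels are regular, and let
$m=|J_0|$. Note that $J_0$, $\widetilde\mu_i$ and $\Sigma_i$ are determined by $J$,
the labels and $A^J$.

\begin{lemma}\label{lem:many}
$\EE m\ge0.9\,\EE|J|$.
\end{lemma}

\begin{proof}
Condition on $J\ni i$ and on all rows and labels except $X_i$ and $u_i$. By
\eqref{eq:joint}, the pair $(X_i,u_i)$ has density proportional to
$e^{-\widetilde F}r_i$ with respect to $\nu_i$. As $r_i\ge1$, this density is at
most $e^{2\eps}r_i$. By Lemma~\ref{lem:label}, the probability that $i\notin J_0$
and $r_i\le2$ is therefore at most $0.03$. Since
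$\one_{\{r_i>2\}}\le r_i-1$, Lemma~\ref{lem:sample} gives
$\EE(|J|-m)\le(0.03+\eps)\EE|J|$.
\end{proof}

\subsection{Revealing half of the sample}

Let $I$ be a uniformly random subset of $J_0$, and let $I'=J_0\setminus I$. For
$i\in J_0$ set
\[
  Y_i:=\sqrt{u_i/K}\,(G^J)^{1/2}X_i,\qquad
  \Lambda_i:=(u_i/K)\,(G^J)^{1/2}\Sigma_i(G^J)^{1/2}.
\]
By \eqref{eq:regular}, $\tr\Lambda_i\le1$ and $u_i\le K$. Let $\mathcal U$ be the
event that these data, indexed by $J_0$, are not $L$-balanced.

\begin{lemma}\label{lem:unbalanced}
$\EE[m\one_{\mathcal U}]\le0.04\,\EE|J|$.
\end{lemma}

\begin{proof}
Condition on $J$, the labels and the rows outside $J_0$. By \eqref{eq:joint},
the rows in $J_0$ have density proportional to $e^{-\widetilde F}R$ with respect
to $\bigotimes_{i\in J_0}\widetilde\mu_i$. Since $R\ge1$, this density is at most
$e^{2\eps m}R$. Lemma~\ref{lem:split} applies to the product measure. So the
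conditional probability of $\mathcal U\cap\{R\le e^{c_0m/4}\}$ is at most
$4e^{-c_0m/2}$. This is at most $1/50$ if $m>L$, and $\mathcal U$ is impossible
if $m\le L$. On the other hand, \eqref{eq:R} gives
\[
  m\,\one_{\{R>e^{c_0m/4}\}}\le\frac4{c_0}\log R\le\frac4{c_0}\sum_{i\in J}(r_i-1),
\]
which has expectation at most $\EE|J|/50$ by Lemma~\ref{lem:sample}.
\end{proof}

Let $\cF$ be generated by $J$, the labels, $I$ and the rows outside $I'$. Define
\[
  M:=\EE[G_\eta-G_1\,|\,\cF]\succeq0,\qquad \overline T:=\EE[T(\eta)\,|\,\cF].
\]
The matrix $(G^J)^{-1}+\sum_{j\in I}X_jX_j^T$ is $\cF$-measurable and is dominated
by $\Id+A^TA$. Moreover
\[
  \tr\bigl[(G_\eta-G_1)(\Id+A^TA)\bigr]=(1-\eta^2)\tr G_\eta\le\eta^{-2}T(\eta).
\]
Hence, for $\widetilde M=(G^J)^{-1/2}M(G^J)^{-1/2}$,
\[
  \tr\widetilde M+\sum_{j\in I}Y_j^T\widetilde MY_j\le\eta^{-2}\overline T,
  \qquad
  \tr\Lambda_i\widetilde M=\frac{u_i}K\tr\Sigma_iM .
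\]
Consider the $\cF$-measurable set
\[
  I'':=\Bigl\{i\in I':\ \eta^2u_i\tr\Sigma_iM\le\frac{KL}m\,\overline T\Bigr\}.
\]
Outside $\mathcal U$, condition \eqref{eq:balanced} for $\widetilde M$ gives
$|I''|\ge|I'|-m/8$. Since $\EE|I'|=\EE m/2$, Lemmas~\ref{lem:many}
and~\ref{lem:unbalanced} yield
\begin{equation}\label{eq:size}
  \EE|I''|\ge\tfrac38\,\EE m-\EE[m\one_{\mathcal U}]\ge0.29\,\EE|J| .
\end{equation}

\subsection{Summing the one-row inequality}

For $i\in I''$ put
\[
  \Phi_i:=\frac{p_i(\eta)}{p_i}+\eta^2u_i\bigl(1+\tr\Sigma_iG_\eta\bigr).
\]
We estimate the sum of these quantities from both sides.

\medskip\noindent\textit{Upper bound.}
The first bound of Lemma~\ref{lem:sample} gives
$\EE\sum_{i\in J}p_i(\eta)/p_i\le\eps\,\EE T(\eta)$. Since $G_1\preceq G^J$,
regularity gives $u_i(1+\tr\Sigma_iG_1)\le K$. Together with the definition of
$I''$, this shows that
\begin{equation}\label{eq:upper}
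  \EE\sum_{i\in I''}\Phi_i\le(\eps+KL)\,\EE T(\eta)+K\eta^2\,\EE|J| .
\end{equation}

\medskip\noindent\textit{Lower bound.}
Fix $i\in I''$, and let $\EE_i$ denote expectation given $\cF$ and all rows except
$X_i$. By \eqref{eq:joint}, $X_i$ then has density proportional to
$e^{-\widetilde F}r_i$ with respect to $\widetilde\mu_i$. If $Z$ is the normalizing
constant and $w_0$ is the infimum of $e^{-\widetilde F}$ over $X_i$, then
\[
  \EE_i\Phi_i\ge\frac{w_0}Z\int r_i\Phi_i\,d\widetilde\mu_i,
  \qquad
  \EE_i\frac1{r_i}\le e^{2\eps}\,\frac{w_0}Z .
\]
By \eqref{eq:schur} and $r_i\ge1$,
\[
  r_i\Phi_i\ge\frac{1+X_i^TG^JX_i}{1+X_i^TG^i_\eta X_i}+\eta^2u_i\bigl(1+\tr\Sigma_iG_\eta\bigr).
\]
Apply Lemma~\ref{lem:row} to $\widetilde\mu_i$, with $H=G^i_\eta$ and $H_0=G^J$;
here $H_{X_i}=G_\eta$. The arithmetic--geometric mean inequality and the second
condition in \eqref{eq:regular} give
\[
  \int r_i\Phi_i\,d\widetilde\mu_i\ge c\eta\sqrt{u_i\bigl(1+\tr'(\Sigma_i,G^J)\bigr)}\ge c\eta .
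\]
Consequently $\EE_i\Phi_i\ge c\eta\,\EE_i[1/r_i]\ge c\eta\,\EE_i[1-(r_i-1)]$. We sum
over $I''$ and use \eqref{eq:size} and Lemma~\ref{lem:sample} to obtain
\begin{equation}\label{eq:lower}
  \EE\sum_{i\in I''}\Phi_i\ge c\eta\,(0.29-\eps)\,\EE|J| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:two-scale}]
If $\eta$ is below a small absolute constant $\eta_0$, then \eqref{eq:upper} and
\eqref{eq:lower} give $\EE T(\eta)\ge c\eta\,\EE|J|$, and $\EE|J|\ge c\,\EE T(1)$ by
Lemma~\ref{lem:sample}. If $\eta_0\le\eta\le1$, use the deterministic bound
$T(\eta)\ge\eta^2T(1)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:laplace} is preserved under mixtures, so we may assume that
the rows are symmetric and log-concave. Let $F$ have oscillation at most $\eps$.
Since $N(\rho)\le2T(\rho)$, Proposition~\ref{prop:two-scale} gives
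\begin{equation}\label{eq:NT}
  \EE_FN(\rho)\le C\,\frac\rho\eta\,\EE_FT(\eta)\qquad\text{for }\rho\ge\eta .
\end{equation}
For $D\ge1$, a dyadic decomposition of the singular values shows that
\[
  T(\eta)\le N(D\eta)+\sum_{j\ge1}\frac{N(2^jD\eta)}{4^{j-1}D^2}.
\]
By \eqref{eq:NT}, the sum has expectation at most $CD^{-1}\EE_FT(\eta)$. For a
large absolute $D$ we conclude that $\EE_FT(\eta)\le2\,\EE_FN(D\eta)$ for every
$\eta$. Using this at $\eta/D$, and \eqref{eq:NT} once more, we find
$c_1\in(0,1)$ such that
\[
  \EE_F\Phi\ge0,\qquad\text{where}\quad\Phi:=N(\eta)-c_1\frac\eta\rho N(\rho),\quad 0<\eta\le\rho .
\]
The function $\Phi$ has oscillation at most $2$, so we may take $F=\lambda\Phi$
for $0\le\lambda\le\eps/2$. Lemma~\ref{lem:tilt} gives
$\EE e^{-\eps\Phi/2}\le1$. As $\eps/2\le1$, this implies \eqref{eq:laplace} with
$c=c_1\eps/2$.

For \eqref{eq:main}, let $C=2/c$ and $\eta=Ctl\rho/k$. If $\eta\ge\rho$ the event
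is empty. Otherwise it implies $N(\rho)\ge k$ and $N(\eta)<l$, and by Markov's
inequality it has probability at most $e^{l-2tl}\le e^{-tl}$.
\end{proof}

\section{General Entries and Consequences}\label{sec:general}

\subsection{Setup for general entries}

Let $A$ be as in Theorem~\ref{thm:discrete}. We now write
$\Sigma_i=\EE X_iX_i^T$, so that
\[
  \sum_i\Sigma_i=\Id,\qquad\tr\Sigma_i=1,\qquad\|\Sigma_i\|\le1/W .
\]
There is $\gamma=\gamma(a,b)\in(0,1)$ such that
\begin{equation}\label{eq:weak}
  \PP\bigl(X_i^TBX_i\ge\gamma\tr\Sigma_iB\bigr)\ge\gamma
  \qquad\text{for all }B\succeq0 .
\end{equation}
Indeed, $\EE|\xi_{ij}|\ge a(1-b)$. Symmetrization and the inequalities of
Khintchine and Minkowski give
$\EE|\sum_jy_j\xi_{ij}|\ge c\,\EE(\sum_jy_j^2\xi_{ij}^2)^{1/2}\ge c|y|$. A second
use of Minkowski's inequality gives
$\EE(X_i^TBX_i)^{1/2}\ge c(\tr\Sigma_iB)^{1/2}$, and \eqref{eq:weak} follows from
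the Paley--Zygmund inequality.

\begin{proposition}\label{prop:discrete}
There are $C_1,D,c_1>0$, depending only on $a,b$, such that
$\EE_FN(D\eta)\ge c_1n\eta$ whenever $C_1/W\le\eta\le1$ and $F$ has oscillation at
most $1$.
\end{proposition}

\begin{proof}
We work under $\PP_F$. Given the other rows, every event for $X_i$ then has at
least $1/e$ times its original probability. In this proof the omitted scale is
$\eta$. Put
\[
  Q^J=\eta^2G^J,\qquad q_i=\tr\Sigma_iQ,\qquad m_i=\tr\Sigma_iQ^i,\qquad V=\tr Q^2=\tr P^2 .
\]
Then $\sum_iq_i=\sum_ip_i=T$ and $q_i\le1$. The matrix $Q^{J+i}-Q^J$ is positive
semidefinite, of rank and norm at most one. In particular
$m_i-1/W\le q_i\le m_i$.

\medskip\noindent\textit{Step 1: $T$ is large.}
Given the other rows, $X_i^TQ^iX_i\le2m_i$ with probability at least $1/(2e)$. On
this event \eqref{eq:schur} gives
\[
  p_i+q_i\ge\frac{\eta^2}{\eta^2+2m_i}+m_i-\frac1W\ge\frac\eta3-\frac1W\ge\frac\eta6,
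\]
provided $C_1\ge6$. Summing over $i$ yields
\begin{equation}\label{eq:Tlarge}
  \EE T\ge n\eta/70 .
\end{equation}

\medskip\noindent\textit{Step 2: deleting rows.}
We will show that $\EE V\ge c\,\EE T$. For $i\notin J$ let
$d_i^J=\tr P^J-\tr P^{J+i}$. By \eqref{eq:left},
\begin{equation}\label{eq:drop}
  \tr(P^J)^2-\tr(P^{J+i})^2\ge(d_i^J)^2 .
\end{equation}
The spectrum of $Q^J$ is that of $P^J$ together with $|J|$ ones. So
\eqref{eq:schur} gives, with $\widetilde Q=Q^{J+i}$,
\begin{equation}\label{eq:d}
  d_i^J=1-\bigl(\tr\widetilde Q-\tr Q^J\bigr)
  =\frac{\eta^2+X_i^T(\widetilde Q-\widetilde Q^2)X_i}{\eta^2+X_i^T\widetilde QX_i}.
\end{equation}
Let $\tau_1,\dots,\tau_n$ be independent standard exponential variables, and let
$J_x=\{j:\tau_j\le xq_j\}$. Given $A$, this is a Markov process in $x$ that adds
each missing index $j$ at rate $q_j$. By \eqref{eq:drop},
\[
  \int_0^\infty\EE\Bigl[\sum_{i\notin J_x}q_i(d_i^{J_x})^2\ \Big|\ A\Bigr]dx\le V .
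\]
Now let $x$ be independent and uniform on $[0,\beta]$, where $\beta\le\gamma/24$
will be chosen below, and let $J=J_x$. Define
\[
  h_i^J:=\tr\Sigma_i(Q^J)^2+q_i(d_i^J)^2 .
\]
We have $\tr(Q^J)^2=\tr(P^J)^2+|J|\le V+|J|$ and $\EE[|J|\,|\,A]\le\beta T$.
Therefore
\begin{equation}\label{eq:hupper}
  \EE\sum_{i\notin J}h_i^J\le(1+1/\beta)\,\EE V+\beta\,\EE T .
\end{equation}

\medskip\noindent\textit{Step 3: a lower bound for one row.}
Fix $i$. The set $J'=\{j\ne i:\ \tau_j\le x\tr\Sigma_jQ^i\}$ does not involve
$X_i$, and
\begin{equation}\label{eq:couple}
  \PP(J'\ne J\,|\,A)\le\beta\bigl(q_i+\tr(Q^i-Q)\bigr)\le2\beta .
\end{equation}
Condition on the other rows, the $\tau_j$ and $x$, and suppose that $m_i\ge8/W$.
Let $\widetilde Q=Q^{J'+i}$ and $\widetilde m=\tr\Sigma_i\widetilde Q\ge m_i$. We
claim that $h_i^{J'}\ge cm_i$ with probability at least $\gamma/6$.

If $\tr\Sigma_i\widetilde Q^2\ge\widetilde m/2$, the claim holds surely. The matrix
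$\widetilde Q^2-(Q^{J'})^2$ has trace norm at most $2$, so
$\tr\Sigma_i(Q^{J'})^2\ge\widetilde m/2-2/W\ge m_i/4$. Otherwise
$\tr\Sigma_i(\widetilde Q-\widetilde Q^2)\ge\widetilde m/2$. By \eqref{eq:weak} and
Markov's inequality, with probability at least $\gamma/(2e)$,
\[
  X_i^T(\widetilde Q-\widetilde Q^2)X_i\ge\gamma\widetilde m/2
  \qquad\text{and}\qquad
  X_i^T\widetilde QX_i\le2\widetilde m/\gamma .
\]
Then $d_i^{J'}\ge\gamma^2/4$ by \eqref{eq:d}. Since $q_i\ge m_i/2$, the claim
follows.

Combine the claim with \eqref{eq:couple}. Given the other rows, if $m_i\ge8/W$,
then with probability at least $\gamma/12$ we have $J=J'$, hence $i\notin J$, and
$h_i^J\ge cm_i$. Thus
\[
  \EE\bigl[h_i^J\one_{\{i\notin J\}}\bigr]\ge c_2\bigl(\EE q_i-8/W\bigr),
\]
where $c_2>0$ does not depend on $\beta$.

\medskip\noindent\textit{Step 4: conclusion.}
For large $C_1$, \eqref{eq:Tlarge} gives $8n/W\le\EE T/2$. Summing the last bound
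over $i$ and comparing with \eqref{eq:hupper}, we get
$\frac12c_2\,\EE T\le(1+1/\beta)\EE V+\beta\,\EE T$. Taking $\beta\le c_2/4$ gives
$\EE V\ge c\,\EE T$. Finally, $V\le N(D\eta)+T/D^2$ for every $D$. For large $D$
this yields $\EE N(D\eta)\ge c\,\EE T$, and \eqref{eq:Tlarge} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $\eta=C_2tl/n$ with $C_2=\max\{C_1,2/c_1\}$. Then $\eta\ge C_1/W$. If
$\eta\le1$, Proposition~\ref{prop:discrete} and Lemma~\ref{lem:tilt} give
$\EE e^{-N(D\eta)}\le e^{-c_1n\eta}\le e^{-2tl}$. Hence
$\PP(N(D\eta)<l)\le e^{-tl}$. If $\eta>1$, Lemma~\ref{lem:bulk} with $\sigma=1$
shows that $s_{n+1-l}(A)\le2\eta/\sqrt\delta$ outside an event of probability
$e^{-\delta^2n/8}$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:wei}]
Apply \eqref{eq:main} with $\rho=2\sigma/\sqrt\delta$ and
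$k=\lceil(1-\delta/2)n\rceil$, noting that $k\ge\max\{l,n/2\}$. By
Lemma~\ref{lem:bulk}, $\PP(s_{n+1-k}(A)>\rho)\le e^{-\delta^2n/8}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Taking $C\ge4$, we may assume $l\le k/4$. Let $\rho\ge0$ be the least number with
$\EE N(\rho)\ge k/2$. The number of singular values strictly below $\rho$ then has
mean at most $k/2$. By the bounded differences inequality, outside an event of
probability $2e^{-k^2/(8n)}$ we have $N(\rho)\ge k/4$ and $s_{n+1-k}(A)\ge\rho$.
If $\rho=0$, then $s_{n+1-l}(A)=0$ in this case. If $\rho>0$, apply
\eqref{eq:main} with $\lceil k/4\rceil$ in place of $k$. For the last assertion
take $l=1$ and $k=n$, and note that the event is empty when $t\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Let $\eta=x\rho/k$ and $\mathcal Z=\{s_n(A)>\eta\}$. Restricting the expectation
in \eqref{eq:laplace} to $\mathcal Z$ gives
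\[
  1\ge\PP(\mathcal Z)+cx\,\PP\bigl(\mathcal Z\cap\{N(\rho)\ge k\}\bigr).
\]
Therefore $\PP(N(\rho)\ge k)\le\bigl(1+1/(cx)\bigr)\PP(\mathcal Z^c)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dos}]
Let the two vertex classes have sizes $n\ge n'$. Form $A$ by appending $n-n'$ zero
columns to the $n\times n'$ matrix of weights. Then $N_H=2N-(n-n')$ and
$N\ge n-n'$, so $N\le N_H\le2N$. Jensen's inequality and \eqref{eq:laplace} give
$\EE N(\eta)\ge c(\eta/\rho)\EE N(\rho)$, which proves the first assertion. If
$\EE\tr H^2\le|V|$, then $\EE N_H(2)\ge3|V|/4$, and we take $\rho=2$.
\end{proof}

\end{document}
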